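# Integrating factors that omit a variable, for ordinary differential equations of every order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheb-Terrab and Roche treated the integrating factors of a second order equation that omit one of $x,y,y'$. We treat those of an equation of any order $n$ that omit one of $x,y,y^{(n-1)}$. We prove sharp bounds on their number, given by Fibonacci numbers, and a rank test for their existence. Although there can be exponentially many of them, they are obtained by algebraic operations, quadratures and linear equations of order at most $n+2$, apart from finitely many $n$ where exceptional Lie groups enter the bound. For integrating factors polynomial in $y^{(n-1)}$, of any degree, the corresponding order is $n+1$, and this is optimal for $n\ge6$. We also correct one case of the second order theorem.

## 1. Introduction

Consider
$$y^{(n)}=\Phi(x,y,y',\dots,y^{(n-1)}),\qquad n\ge2,$$
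with $\Phi$ holomorphic. Write $y_j=y^{(j)}$, $p=y_{n-1}$, $\partial_j=\partial/\partial y_j$ and
$$D=\partial_x+y_1\partial_0+\dots+y_{n-1}\partial_{n-2}+\Phi\,\partial_p .$$
A function $\mu(x,y_0,\dots,y_{n-1})$ is an *integrating factor* if $\mu\,(y^{(n)}-\Phi)$ is a total derivative. Equivalently, $\mu=R_p$ for a first integral $R$, that is, a solution of $DR=0$. We work with germs at a generic point.

### Known results

For $n=2$, Cheb-Terrab and Roche [5] give procedures for integrating factors $\mu(x,y)$, for $\mu(x,y')$ when $\Phi_y\neq0$, and for $\mu(y,y')$ when $\Phi_x\neq0$. They state that no differential equation has to be solved, except a second order linear one in a subcase of $\mu(x,y)$. They propose the extension to higher order as future work.

Muriel and Romero [11] characterized the second order equations with first integrals affine in $y'$. Gehrs [8] extended the approach of [5] to some classes of third order equations. In arbitrary order, Anco and Bluman [4] give the determining system for integrating factors, Al-Jararha [3] gives conditions for certain special ansätze, and Duarte and da Mota [6] determine which solutions of the projectivized adjoint equation come from first integrals.

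For an individual equation, Riquier–Janet completion can be applied to the determining system. To my knowledge, no earlier result for general $n$ gives the maximal number of integrating factors omitting a variable, or the order of the equations needed to find them.

### New results

For a coordinate $v$ and $m\ge1$, let $M(v,m)$ be the space of integrating factors that are polynomials of degree less than $m$ in $v$. Their dependence on the other $n$ coordinates is arbitrary. The problems of [5] are $M(p,1)$, $M(y,1)$ and $M(x,1)$ for $n=2$. For every $n$, an integrating factor depending on only two variables lies in one of these three spaces.

Call $a=(a_0,\dots,a_{n-1})\in\mathbb Z_{\ge0}^n$ *admissible* if $a_i+a_{i+1}\le m$ for all $i$. Let $Z(n,m)$ be the number of admissible vectors. Then $Z(n,1)$ is the Fibonacci number $F_{n+2}$, equal to $3,5,8,13,\dots$ for $n=2,3,4,5,\dots$

**Theorem 1 (dimension).**

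(a) $\dim M(p,m)\le Z(n,m)-1$.

(b) If $v\in\{x,y\}$ and $\Phi_v\not\equiv0$, then $\dim M(v,m)\le Z(n,m)$.

(c) Both bounds are attained for all $n$ and $m$.

(d) For any coordinate $v$, the space $M(v,m)$ is infinite-dimensional if and only if some nonconstant first integral is independent of $v$.

Let $K$ be the field generated over $\mathbb C$ by the coordinates, $\Phi$, and all partial derivatives of $\Phi$.

**Theorem 2 (existence test).** In cases (a) and (b), one can compute a matrix over $K$ with at most $Z(n,m)+1$ columns whose kernel has dimension $1+\dim M(v,m)$. The computation uses only differentiations, field operations and zero tests. Their number is bounded in terms of $n$ and $m$.

Call a set of germs *$r$-solvable* if it lies in a field obtained from $K$ by finitely many steps of the following kinds:

- a finite algebraic extension;
- adjoining a primitive of a closed 1-form;
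- adjoining the entries of a fundamental matrix of an integrable linear system $dW=\Omega W$ of size at most $r$.

The coefficients at each step lie in the preceding field. The last kind of step amounts to solving a linear ODE system of order at most $r$ along lines through the base point. Thus 1-solvable means Liouvillian.

Put $\rho(s)=s$ for $s\le5$ and $\rho(s)=s+1$ for $s\ge6$, with these exceptions:

| $s$ | 16 | 17–25 | 28–54 | 58–246 |
|---|---|---|---|---|
| $\rho(s)$ | 26 | 27 | 56 | 248 |

**Theorem 3 (construction).**

(a) $M(p,m)$ is $\rho(n)$-solvable for every $m$.

(b) If $v\in\{x,y\}$ and $\Phi_v\not\equiv0$, then $M(v,1)$ is $\rho(n+1)$-solvable.

(c) For every $n$ there is an equation with $\Phi_y\not\equiv0$ for which $M(p,1)\cap M(y,1)$ is not $(n-1)$-solvable. For every $n\ge6$ there is one for which it is not $n$-solvable.

So (a) is optimal for every $n$ outside the table. I do not claim that the tabulated values, or the bound in (b), are optimal. For $n=2$ part (b) can be sharpened.

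**Theorem 4 (second order).** Let $n=2$ and $\Phi_y\not\equiv0$.

(a) $M(y,1)$ is 2-solvable. Quadratures suffice unless the equation is linear or $\Phi_{yy}/\Phi_y$ is a nonzero constant.

(b) There is a nonlinear equation with $\dim M(y,1)=2$ for which no nonzero integrating factor $\mu(x,y')$ is Liouvillian over $K$.

Part (b) shows that the Corollary in [5, §2.2] needs an exception, if "without solving any differential equations" means by differentiation, algebraic operations and quadratures.

## 2. Upper bounds

### Preliminaries

With $\partial_{-1}=0$ we have
$$[D,\partial_j]=-\partial_{j-1}-\Phi_{y_j}\partial_p. \tag{1}$$
Hence a first integral with $R_p=0$ is constant. Put
$$V(v,m)=\{R:\ DR=0,\ \partial_v^m\partial_pR=0\}.$$
Then $M(v,m)\cong V(v,m)/\mathbb C$.

Interchanging $x$ and $y$ is a birational change of the coordinates $x,y_0,\dots,y_{n-1}$. It turns $\partial_x$ into the derivative with respect to the new dependent variable, and $\partial_p=-y_1^{-n}\partial_{\tilde p}$. It therefore reduces every statement about $v=x$ to the same statement about $v=y$. From now on $v\ne x$.

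Let $\mathcal D=K[\partial_0,\dots,\partial_{n-1}]$ be the ring of differential operators not involving $\partial_x$. Its ring of symbols is $K[\xi]=K[\xi_0,\dots,\xi_{n-1}]$. By (1), $\operatorname{ad}D$ preserves $\mathcal D$ and does not raise orders. On symbols it induces the derivation $\delta$ given by
$$\delta|_K=D,\qquad \delta\xi_j=-\xi_{j-1}-\Phi_{y_j}\xi_{n-1}.$$

Call a linear form $u$ *cyclic* if $u,\delta u,\dots,\delta^{n-1}u$ is a basis of the linear forms. This holds as soon as all the $\delta^ju$ together span them. The form $\xi_{n-1}$ is cyclic. If $\Phi_y\ne0$, so is $\xi_0$, because $\delta\xi_0=-\Phi_y\xi_{n-1}$. A nonzero multiple of a cyclic form is cyclic.

The next lemma adapts Levi's reduction [10] to variable coefficients. In the model case $\delta^nu=0$, the quotient is known to have dimension exactly $Z(n,m)$ [2].

**Lemma 5.** Let $u$ be cyclic and put $u_j=\delta^ju/j!$. Modulo the ideal generated by the $\delta^k(u^{m+1})$ with $0\le k\le(m+1)(n-1)$, the ring $K[\xi]$ is spanned by the monomials $u_0^{a_0}\cdots u_{n-1}^{a_{n-1}}$ with $a$ admissible.

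*Proof.* Give a monomial in $u_0,\dots,u_{n-1}$ the weight $\sum ja_j$. By the Leibniz rule, $\delta^k(u^{m+1})/k!$ is the coefficient of $t^k$ in $(\sum_{j\ge0}u_jt^j)^{m+1}$. Each $u_j$ with $j\ge n$ is a combination of $u_0,\dots,u_{n-1}$, which have weight less than $j$. So, up to terms of weight less than $k$, this coefficient equals that of $t^k$ in $(\sum_{j<n}u_jt^j)^{m+1}$.

The latter contains every monomial of degree $m+1$ and weight $k$ with a positive coefficient. Exactly one of these monomials has the form $u_i^{m+1-r}u_{i+1}^r$, and it is the unique one minimizing $\sum j^2a_j$.

Every nonadmissible monomial is divisible by a monomial of this form. It can therefore be replaced by a combination of monomials of the same degree that have smaller weight, or the same weight and larger $\sum j^2a_j$. This process terminates. ∎

### From symbols to solutions

Let $P_0\in\mathcal D$ have principal symbol $\sigma$, and put $P_k=(\operatorname{ad}D)^kP_0$. If $DR=P_0R=0$, then $P_kR=0$ for all $k$. Let $J$ be the ideal generated by all $\delta^k\sigma$.

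Suppose that the symbols of operators $E_1=1,E_2,\dots,E_q$ span $K[\xi]/J$. By induction on the order, every operator in $\mathcal D$ is a $K$-combination of the $E_i$ modulo $\sum_k\mathcal DP_k$. Apply this to $\partial_jE_i$ and to $[D,E_i]$. For every solution $R$, the vector $w=(E_iR)_i$ then satisfies a fixed system
$$\partial_tw=A_tw,\qquad t\in\{x,y_0,\dots,y_{n-1}\},\quad A_t\in K^{q\times q}. \tag{2}$$
A solution of (2) is determined by its value at one regular point. So the solutions $R$ form a space of dimension at most $q$.

### Proof of Theorem 1(a), (b), (d)

**(a)** Apply Lemma 5 with $P_0=\partial_p^{m+1}$. This gives $\dim V(p,m)\le Z(n,m)$. After enlarging $K$, the same bound holds for $P_0=X^{m+1}$, where $X$ is any vector field with cyclic symbol.

**(b)** Take $P_0=\partial_0^m\partial_p$, $u=\xi_0$ and $c=u^{m+1}$. Then $\delta c$ is a nonzero $K$-multiple of $\sigma$, so $J$ is generated by the $\delta^kc$ with $k\ge1$. Moreover
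$$c\,\delta u=\frac{u\,\delta c}{m+1}\in J .$$
Since $\delta c\in J$, applying $\delta$ repeatedly gives $c\,\delta^ju\in J$ for $1\le j\le n$. These $\delta^ju$ span the linear forms, because $\delta u$ is cyclic. Hence $J+(c)=J+Kc$. By Lemma 5, the admissible monomials together with $c$ span $K[\xi]/J$. So $\dim V(y,m)\le Z(n,m)+1$.

**(d)** If a nonconstant first integral is independent of $v$, all its powers lie in $V(v,m)$.

Conversely, let $v=y_k$ and $P_0=\partial_k^m\partial_p$. Let $\mathfrak r$ be the radical of the ideal of principal symbols of the left ideal $\sum_i\mathcal DP_i$. It is stable under $\delta$. We use Gabber's theorem [7]: in a filtered $\mathbb Q$-algebra with commutative Noetherian associated graded ring, the radical of the symbol ideal of a left ideal is closed under the Poisson bracket.

If $fg\in\mathfrak r$, then $f\,\delta g\in\mathfrak r$, because
$$(f\delta g)^2=f\delta g\cdot\delta(fg)-fg\,\delta f\,\delta g.$$
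Starting from $\xi_k^m\xi_{n-1}\in\mathfrak r$ and using that $\xi_{n-1}$ is cyclic, we get $\xi_k^{m+1}\in\mathfrak r$. So $\xi_k\in\mathfrak r$.

The vector fields with symbol in $\mathfrak r$ thus form a $K$-space $\mathcal E$ that contains $\partial_k$ and is closed under brackets and under $\operatorname{ad}D$. If $\dim\mathcal E=n$, the symbol ideal has finite codimension, and $V(v,m)$ is finite-dimensional by the argument leading to (2). Otherwise $\mathcal E+KD$ is an involutive distribution of rank at most $n$ in dimension $n+1$. Frobenius' theorem then gives a nonconstant $R$ with $DR=\partial_kR=0$. ∎

## 3. Proof of Theorem 2

The reductions in (a) and (b) are explicit and use only the $P_k$ with $k\le(m+1)(n-1)$. They produce (2), with $q\le Z(n,m)+1$, in a bounded number of steps.

For a row $r\in K^q$ put $\nabla_tr=\partial_tr+rA_t$. Every solution of (2) satisfies $\partial_t(rw)=(\nabla_tr)w$. So each derivative of $w_1$ equals $rw$ for a computable row $r$. Let $C_0\subset K^q$ be spanned by:

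- the rows expressing $Dw_1=0$, $P_0w_1=0$ and $w_i=E_iw_1$;
- the rows of the curvature matrices $\partial_tA_{t'}+A_{t'}A_t-\partial_{t'}A_t-A_tA_{t'}$.

Put $C_{i+1}=C_i+\sum_tK\,\nabla_tC_i$. After at most $q$ steps this chain stabilizes at a space $C$.

The map $R\mapsto(E_iR)_i$ identifies $V(v,m)$ with the solutions of (2) annihilated by $C$. The annihilator of $C$ is a subbundle preserved by the connection (2), and the curvature vanishes on it. By Frobenius' theorem, $\dim V(v,m)=q-\dim_KC$. A basis of $C$ gives the required matrix. ∎

The proof also shows that $V(v,m)$ is the full solution space of an integrable linear system over $K$.

## 4. Proof of Theorem 1(c)

Let $X=\sum_{j=0}^{n-1}x^j\,\partial/\partial z_j$. We first construct $Z(n,m)$ independent polynomials $f(z)$ with $X^{m+1}f=0$. The use of Hankel minors follows [1].

For indices $0\le i_1<\dots<i_k\le n-1$ with successive gaps at least 2, put
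$$\Delta_{i_1\dots i_k}=\det\,(z_{i_s-s+r})_{1\le r,s\le k},\qquad \Delta_\emptyset=1 .$$
The shift $z_j\mapsto z_j+\tau x^j$ adds $\tau$ times a rank one matrix. So $\Delta$ is affine in $\tau$, which means $X^2\Delta=0$. In the lexicographic order with $z_0>z_1>\cdots$, its leading monomial is $z_{i_1}\cdots z_{i_k}$.

Let $a$ be admissible. Give each even index $i$ the first $a_i$ of $m$ colours, and each odd index $i$ the last $a_i$. Adjacent indices share no colour, so each colour defines a minor $\Delta$. The product of these $m$ minors is killed by $X^{m+1}$ and has leading monomial $z^a$. These products are the required polynomials.

**Equality in (a).** For $y^{(n)}=0$, the coefficients in $t$ of $\sum_k y_k(t-x)^k/k!$ are $n$ independent first integrals. Suitably scaled and numbered, they satisfy $\partial_pz_j=x^j$. Thus $\partial_p=X$ in the coordinates $(x,z)$, and $\dim V(p,m)\ge Z(n,m)$.

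**Equality in (b).** Put $\theta=x\,d/dx$ and $\nu_j=j-\frac1{m+1}$. Consider
$$\prod_{j=0}^{n-1}(\theta+\nu_j)\,y=0 .$$
Here $\Phi_y\ne0$, and $z_j=x^{\nu_j}\prod_{k\ne j}(1+\theta/\nu_k)\,y$ are independent first integrals. In the coordinates $(x,z)$,
$$\partial_0=\sum_j x^{\nu_j}\partial_{z_j}=x^{-1/(m+1)}X,\qquad \partial_p=\frac{x^n}{\prod_k\nu_k}\sum_j\nu_jx^{\nu_j-1}\partial_{z_j}.$$
Hence $\partial_0^m\partial_pf(z)$ is a constant multiple of $x^n\,\partial_x\big(x^{-1}X^{m+1}f\big)$, with $z$ held fixed. This vanishes for the $Z(n,m)$ polynomials above. It also vanishes for $f=z_0^mz_1$, where $X^{m+1}f=(m+1)!\,x\ne0$. So $\dim V(y,m)\ge Z(n,m)+1$. ∎

## 5. Algebraic relations among the first integrals

Any $n+1$ first integrals satisfy an analytic relation. The key to Theorem 3 is that the first integrals considered here satisfy algebraic relations.

**Proposition 6.** The field $\mathbb C(V(p,m))$ has transcendence degree at most $n$ over $\mathbb C$. If $\Phi_y\ne0$, then $\mathbb C(V(y,1))$ has transcendence degree at most $n+1$.

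We use a counting argument in the style of Siegel's theorem on fields of meromorphic functions.

**Lemma 7.** On a manifold of dimension $s+1$, let $x$ be a function and let $D,X_1,\dots,X_l$ be vector fields with $Dx=1$ and $X_ix=0$. Assume that the fields $(\operatorname{ad}D)^jX_i$ span $\ker dx$ at some point. Let $R_1,\dots,R_d$ be killed by $D$ and by every $X_i^{e+1}$. Then $\mathbb C(R_1,\dots,R_d)$ has transcendence degree at most $s$.

*Proof.* Choose coordinates $(x,z_1,\dots,z_s)$ with $D=\partial_x$ and with $z=0$ at the given point. First integrals are functions of $z$, and each $X_i$ is a family $X_i(x)$ of vector fields in $z$. By hypothesis, among the fields $X_i(t)$ with $t$ fixed we can choose $Y_1,\dots,Y_s$ that are independent at $z=0$. After a linear change of $z$, we have $Y_j(0)=\partial_{z_j}$.

Let $f$ be a polynomial of degree at most $k$ in the $R_i$. Then $Y_j^{ek+1}f=0$ for all $j$. So the lowest homogeneous part of the Taylor series of $f$ has degree at most $ek$ in each $z_j$. These functions $f$ therefore form a space of dimension at most $(ek+1)^s$.

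If $s+1$ of the $R_i$ were algebraically independent, that dimension would be at least $\binom{k+s+1}{s+1}$. This is impossible for large $k$. ∎

*Proof of Proposition 6.* The first claim is Lemma 7 with $X_1=\partial_p$.

For the second we may assume $M(y,1)\ne0$. Let $R$ be the vector formed by a basis of $V(y,1)$. Write $z=(x,y_0,\dots,y_{n-2})$ and $D=D_0+p\,\partial_{n-2}+\Phi\,\partial_p$. The vector $S=\partial_0R$ depends only on $z$, and (1) gives
$$DS=-\Phi_yR_p. \tag{3}$$
Put $\Lambda=-1/\Phi_y$, $a=\partial_{n-2}S$ and $b=D_0S$. Then $R_p=\Lambda\,(p\,a+b)$. Choose scalar functions $A,B$ with $A_p=p\Lambda$ and $B_p=\Lambda$. Then
$$R=r(z)+A\,a(z)+B\,b(z)$$
for some vector $r(z)$.

If $a$ and $b$ are everywhere dependent, then $R_p=\lambda\,e(z)$ with a nonzero scalar function $\lambda$. So $(\lambda^{-1}\partial_p)^2R=0$, and Lemma 7 gives the bound $n$.

Now let $a$ and $b$ be independent. Introduce new variables $\alpha,\beta$ and put
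$$R^+(z,\alpha,\beta)=r+\alpha a+\beta b .$$
Fix a generic $z$. For each covector $\ell$ annihilating $a(z)$ and $b(z)$, the functions
$$f_\ell=\ell(\partial_{n-2}R^+),\qquad g_\ell=\ell(D_0R^+)$$
are affine in $(\alpha,\beta)$.

The plane curve $\gamma:p\mapsto(A,B)$ has tangent direction $(p,1)$, so it is not a line. From $DR=0$ we get $g_\ell+pf_\ell=0$ on $\gamma$. Thus the affine vector fields $W_\ell=(-g_\ell,f_\ell)$ are tangent to $\gamma$. They form a vector space, and we distinguish two cases by its generic dimension.

*Case 1: the dimension is at least 2.* Take independent fields $W_1,W_2$. If $\det(W_1,W_2)\equiv0$, both are polynomial multiples of one polynomial vector. One of the two multipliers is nonconstant, so that vector is constant and $\gamma$ is a line, a contradiction. Hence $\gamma$ lies on the conic $\det(W_1,W_2)=0$, which must be irreducible.

An irreducible conic is affinely equivalent to $\alpha\beta=1$ or to a parabola. The only affine fields tangent to $\alpha\beta=1$ are the constant multiples of $\alpha\partial_\alpha-\beta\partial_\beta$. So $\gamma$ is a parabola, and it is quadratic in a suitable parameter $\tau$. Then
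$$-\Lambda^2=\det(\gamma_p,\gamma_{pp})=\text{const}\cdot\tau_p^3.$$
Hence $X=\Lambda^{-2/3}\partial_p$ is a constant multiple of $\partial_\tau$ for each fixed $z$. So $X^3R=0$, and Lemma 7 gives the bound $n$.

*Case 2: the dimension is at most 1.* If it is 1, put $\pi=-g_\ell/f_\ell$ for any $\ell$ with $W_\ell\ne0$. Here $f_\ell$ does not vanish identically on $\gamma$, since otherwise both $f_\ell$ and $g_\ell$ would be zero. Thus $\pi=p$ on $\gamma$. If the dimension is 0, put $\pi=\alpha$.

In both situations $\pi(z,\alpha,\beta)$ is nonconstant in $(\alpha,\beta)$, and $(D_0+\pi\partial_{n-2})R^+$ lies in the span of $a$ and $b$. So $R^+$ is killed by a vector field
$$D^+=D_0+\pi\,\partial_{n-2}+h_1\partial_\alpha+h_2\partial_\beta .$$
It is also killed by $\partial_\alpha^2$ and $\partial_\beta^2$.

Modulo $\partial_\alpha,\partial_\beta$, the brackets of these two fields with $D^+$ are $\pi_\alpha\partial_{n-2}$ and $\pi_\beta\partial_{n-2}$, and one of them is nonzero. Further brackets with $D^+$ give $\partial_{n-3},\dots,\partial_0$ in turn. Lemma 7 applies in dimension $n+2$ and bounds the transcendence degree of $\mathbb C(R^+)$ by $n+1$.

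Every polynomial relation among the components of $R^+$ holds identically in $\alpha,\beta$. It therefore also holds for $R$. ∎

## 6. Proof of Theorem 3(a), (b)

We use Picard–Vessiot theory for integrable systems in several variables ([9], [13, Appendix D]). All our fields consist of meromorphic germs, so their field of constants is $\mathbb C$. For one independent variable the following criterion is known [12, 14]. We include the argument.

**Lemma 8.** A Picard–Vessiot extension $L/K$ with group $G$ is $r$-solvable if and only if every simple factor of the semisimple part of $\operatorname{Lie}G$ has a nontrivial representation of dimension at most $r$.

*Proof.* Suppose $L$ lies at the top of a tower $(K_i)$ as in the definition. Let $\mathfrak g_i$ be the Lie algebra of $\operatorname{Gal}(LK_i/K_i)$. An algebraic step does not change it. For any other step, $\mathfrak g_{i+1}$ is an ideal of $\mathfrak g_i$, and $\mathfrak g_i/\mathfrak g_{i+1}$ is a quotient of the Lie algebra of $\operatorname{Gal}(K_{i+1}/K_i)$. The last $\mathfrak g_i$ is zero. So each simple factor of $\mathfrak g_0$ is a composition factor of a subalgebra of $\mathfrak{gl}_r$. By the Levi decomposition it embeds in $\mathfrak{gl}_r$.

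Conversely, after a finite extension of $K$ we may assume that $G$ is connected. Let $N$ be the preimage in $G$ of the centre of $G/\operatorname{Rad}G$. It is solvable, so $L/L^N$ is Liouvillian. The group $G/N$ is a product of adjoint simple groups. Hence $L^N$ is a compositum of Picard–Vessiot extensions, each with an adjoint simple group $H$.

By the torsor theorem, after another finite extension of $K$, such an extension is generated by the entries of an $H$-valued function $h$ with $dh\,h^{-1}$ defined over $K$. Let $\hat H\subset GL_r$ be the connected group given by a nontrivial representation of $\operatorname{Lie}H$. It maps onto $H$ by an isogeny. A local lift $\hat h$ of $h$ solves the system $d\hat h=(dh\,h^{-1})\hat h$, of size at most $r$, and $h$ is rational in $\hat h$. ∎

Let $V=V(p,m)$ and $s=n$, or $V=V(y,1)$ and $s=n+1$. By Section 3, the field $L$ generated over $K$ by $V$ and its derivatives is a Picard–Vessiot extension. Its group $G$ acts faithfully on $V$.

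Let $H$ be a simple factor of a Levi subgroup of $G^\circ$. Choose a nontrivial irreducible $H$-submodule $W\subset V$. Since $H$ acts by field automorphisms, the algebra $\mathbb C[W]\subset L$ is the coordinate ring of an $H$-stable closed subvariety $Y\subset W^*$. As $W$ contains nonconstant functions, Proposition 6 gives $1\le\dim Y\le s$.

The points at infinity of $Y$ form a nonempty closed $H$-stable subset of $\mathbb P(W^*)$ of dimension at most $s-1$. This subset contains a closed orbit $H/P$ with $P$ parabolic. We have $P\ne H$, because $W^*$ has no invariant line. Hence
$$\dim H/P\le s-1 .$$

The smallest dimensions of such an $H/P$, and of a nontrivial representation of $\operatorname{Lie}H$, are standard:

| type | $A_l$ | $C_l$, $l\ge2$ | $B_l$, $l\ge3$ | $D_l$, $l\ge4$ | $G_2$ | $F_4$ | $E_6$ | $E_7$ | $E_8$ |
|---|---|---|---|---|---|---|---|---|---|
| $H/P$ | $l$ | $2l-1$ | $2l-1$ | $2l-2$ | 5 | 15 | 16 | 27 | 57 |
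| representation | $l+1$ | $2l$ | $2l+1$ | $2l$ | 7 | 26 | 27 | 56 | 248 |

Whenever the first number is at most $s-1$, the second is at most $\rho(s)$. Lemma 8 completes the proof. ∎

## 7. Proof of Theorem 3(c)

Enlarging $K$ preserves $r$-solvability, so we may prove these statements over a larger field.

Take a homogeneous linear equation with differentially independent coefficients. The solutions $\mu(x)$ of its adjoint are integrating factors, and their Galois group is $GL_n$. By Lemma 8 they are not $(n-1)$-solvable.

Now let $n\ge6$ and $N=n+1$. We restrict an orthogonal linear system to a level set of its quadratic integral.

**The linear system.** Let $Q$ be a nondegenerate quadratic form on $\mathbb C^N$. Let $e_1,e_2,e_3$ begin a basis adapted to a maximal isotropic flag. The space
$$\mathfrak m=\{A\in\mathfrak{so}_N:\ Ae_1\in\langle e_1,e_2\rangle,\ Ae_2\in\langle e_1,e_2,e_3\rangle\}$$
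contains a Borel subalgebra and all negative simple root vectors. It therefore generates $\mathfrak{so}_N$.

Let $B_j$ be a basis of $\mathfrak m$, and let $a_j(x)$ be holomorphic germs that are differentially independent over $\mathbb C(x)$. Let $k$ be the differential field they generate over $\mathbb C(x)$. Put $A=\sum a_jB_j$, and let $g(x)\in SO_N$ solve $g'=Ag$.

**The Galois group of $k(g)/k$ is $SO_N$.** By Chevalley's theorem, this group is the stabilizer of a line $\mathbb Cw_0$ in some representation of $SO_N$. Scale $gw_0$ so that one coordinate equals 1. The resulting vector $\omega$ is Galois invariant, so it has entries in $k$. It satisfies $\omega'=A\omega-\phi\,\omega$, where $\phi$ is the corresponding coordinate of $A\omega$.

If $\omega$ involved the $a_j$, with highest derivative of order $t\ge0$, then $\omega'$ would involve a derivative of order $t+1$ and the right side would not. So $\omega$ has entries in $\mathbb C(x)$. Comparing coefficients of the $a_j$ gives $\omega'=0$ and $B_j\omega\in\mathbb C\omega$. Thus the line $\mathbb C\omega$ is $SO_N$-stable and equals $\mathbb Cw_0$. This proves the claim.

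**The scalar equation.** Put $\nabla=d/dx-A$. The differential module $(k^N,\nabla)$ is irreducible, so both $e_1$ and $\nabla e_1\neq0$ are cyclic vectors. Define covectors $\lambda_i$ by
$$\lambda_0(e_1)=1,\qquad \lambda_0(\nabla^je_1)=0\quad(1\le j\le n),\qquad \lambda_{i+1}=\lambda_i'+\lambda_iA .$$
Then $\lambda_0(\nabla^{n+1}e_1)\ne0$ and $\lambda_{i+1}(v)=\lambda_i(v)'-\lambda_i(\nabla v)$. Induction gives:

- for $j\ge1$, the value $\lambda_i(\nabla^je_1)$ is zero if $i+j\le n$ and nonzero if $i+j=n+1$;
- $\lambda_i(e_1)=0$ for $1\le i\le n$.

Hence $y_i=\lambda_i(w)$, $0\le i\le n$, are linear coordinates. Along solutions of $w'=Aw$ they satisfy $y_i'=y_{i+1}$ for $i<n$.

The subspace $y_1=\dots=y_{n-2}=0$ is $\langle e_1,\nabla e_1,\nabla^2e_1\rangle=\langle e_1,e_2,e_3\rangle$, which is isotropic. Therefore
$$Q=\alpha y_n+\beta y_{n-1}+\gamma y_0+\varepsilon ,$$
where $\alpha,\beta,\gamma$ are linear forms and $\varepsilon$ is a quadratic form in $y_1,\dots,y_{n-2}$ over $k$. Since $Q$ is nondegenerate, $\alpha$ and $\gamma$ are nonzero. On the invariant hypersurface $Q=1$ the system becomes
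$$y^{(n)}=\frac{1-\varepsilon-\gamma y-\beta y^{(n-1)}}{\alpha}.$$

The components of $g^{-1}w$ are first integrals of this equation. Their integrating factors form a vector $\mu=g^{-1}u$. Here $u=\partial_pw$ is nonzero, has entries in $K'=k(y_0,\dots,y_{n-1})$, and involves neither $y$ nor $p$. So the components of $\mu$ lie in $M(p,1)\cap M(y,1)$.

The group $\operatorname{Gal}(K'(g)/K')=SO_N$ acts by $\mu\mapsto c^{-1}\mu$. By irreducibility the components of $\mu$ are linearly independent over $\mathbb C$. So only the identity fixes $\mu$, and $\mu$ generates $K'(g)$ as a differential field over $K'$. For $N\ge7$, the algebra $\mathfrak{so}_N$ is simple and has no nontrivial representation of dimension less than $N$. By Lemma 8, $\mu$ is not $n$-solvable. ∎

## 8. Proof of Theorem 4

Put $M=M(y,1)$ and $\kappa=\Phi_{yy}/\Phi_y$. For $R\in V(y,1)$, put $\mu=R_p$ and $S=R_y$. Then $S=S(x,y)$, and (3) reads
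$$S_x+pS_y=-\Phi_y\,\mu. \tag{4}$$
Differentiating in $y$ gives
$$S_{xy}+pS_{yy}=\kappa\,(S_x+pS_y). \tag{5}$$

**(a)** If $\dim M=1$, then $d\mu/\mu$ is Galois invariant and one quadrature gives $\mu$. So assume $\dim M\ge2$.

*If two independent elements of $M$ have a ratio independent of $p$, the equation is linear.* Indeed, let $\mu_1=r(x)\mu_2$ with $r'\ne0$. By (4), $dS_1=r\,dS_2$, so $S_1$ and $S_2$ depend only on $x$. Then $R_1-rR_2=h(x)y+g(x)$, where $h=S_1-rS_2$ and $h'=-r'S_2\ne0$. Every solution thus has the form $y=(c_1-c_2r-g)/h$, and the equation is linear.

*The function $\kappa$ is constant.* For a linear equation $\kappa=0$. Otherwise, two independent elements of $M$ have $dS_1\wedge dS_2\ne0$, by the preceding paragraph and (4). Then (5) shows that both $\kappa$ and $p\kappa$ are affine in $p$, so $\kappa_p=0$. Now (5) says that $d(\partial_yS_i)=\kappa\,dS_i$. Hence $d\kappa\wedge dS_i=0$ for $i=1,2$, and $\kappa$ is constant.

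By (5), $S_y-\kappa S$ is now a constant for each $R$. This defines a Galois invariant linear functional on $M$. Its kernel $M'$ is given by $(e^{-\kappa y}\partial_y)^2R=0$. By the proof of Theorem 1(a), $\dim M'\le2$. The Galois group acts trivially on $M/M'$, so $M$ is 2-solvable by Lemma 8.

Finally, suppose $\kappa=0$ and the equation is nonlinear. Elements of $M'$ have $S=S(x)$, so by (4) their ratios are independent of $p$. Hence $\dim M'\le1$. The Galois group is then triangular on $M$, and quadratures suffice.

**(b)** Let $b_1,b_2$ be independent solutions of Airy's equation $b''=xb$, and let $\Gamma$ be Euler's gamma function. Put
$$I_j=b_j'+pb_j,\qquad \Psi(x,p)=I_1\,\Gamma(I_2/I_1),$$
and consider
$$y''=p^2-x-\frac{e^y}{\Psi_{pp}},\qquad p=y'. \tag{6}$$

For fixed $x$, the ratio $I_2/I_1$ is a nonconstant Möbius function of $p$. By Hölder's theorem, $\Gamma$ satisfies no algebraic differential equation with rational coefficients. Specializing $x$ and $y$, it follows that $\Psi,\Psi_p,\Psi_{pp},\dots$ are algebraically independent over $\mathbb C(x,y,p,e^y,b_1,b_2,b_1',b_2')$.

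Let $T=\partial_x+(p^2-x)\partial_p$. For any function $b(x)$, the expression $I=b'+pb$ satisfies $TI=pI+b''-xb$. Hence $T\Psi=p\Psi$ and $T\Psi_p=\Psi-p\Psi_p$. For $R_b=I\Psi_p-b\Psi+be^y$ these identities give
$$\partial_pR_b=I\,\Psi_{pp},\qquad DR_b=(b''-xb)\,\Psi_p .$$

Now let $R\in V(y,1)$. Since $\kappa=1$, equation (5) gives $S=b(x)e^y+c$ with $c$ constant. By (4), $R=R_b+cy+g(x)$. The condition $DR=0$ becomes $(b''-xb)\Psi_p+cp+g'=0$. As $\Psi_{ppp}\ne0$, this forces $b''=xb$. Therefore
$$M=\{(b'+pb)\,\Psi_{pp}:\ b''=xb\}.$$

The field $K'=\mathbb C(x,y,p,e^y,\Psi,\Psi_p,\dots)$ is closed under partial derivatives, because $T\Psi=p\Psi$, and it contains $K$. Airy's equation has Galois group $SL_2$ over $\mathbb C(x)$. By the independence above, it has the same group over $K'$. So no nonzero solution $b$ is Liouvillian over $K'$. Since $b=\partial_p(\mu/\Psi_{pp})$, no nonzero $\mu\in M$ is Liouvillian over $K$. ∎

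Equation (6) belongs to Case F in the proof of Lemma 3 of [5]. That case relies on an elimination producing a linear algebraic equation for a quantity which here is $b'/b$. For (6) this equation must hold for every nonzero Airy solution $b$, so it is trivial.
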